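# Many-magnon Efimov Effect in Long-range Quantum Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant magnons in a spin chain with $1/r^\alpha$ exchange are scale invariant for $3/2<\alpha<2$, but Efimov trimers have been predicted only for $1.52<\alpha<1.88$. In this letter, we prove that an Efimov effect occurs throughout the full interval once more than three magnons are allowed. We work with the lattice Hamiltonian at the two-magnon resonance, supplemented by a short-range three-magnon repulsion. For every $\alpha$ there is an $N$ such that no smaller cluster binds, while $N$ magnons have infinitely many bound states. Unless the scale-invariant problem is exactly marginal, the binding energies decay geometrically at a rate fixed by $\alpha$ alone. The number $N$ diverges as $\alpha\to2$, so a single pair resonance produces Efimov effects of arbitrarily many identical bosons. The existence result also holds in two and three dimensions.

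*Introduction.–* Near a scattering resonance, the low-energy behavior of a few particles is insensitive to the forces that produce the resonance. The best-known consequence is the Efimov effect [1,2]: three bosons have a geometric tower of bound states although no pair is bound. It has been proved in the continuum and on the cubic lattice [3–5]. A tower of $N\ge4$ particles with no bound subcluster is much rarer. It is absent for ordinary bosons in three dimensions [6–8], and the known examples rely on mass-imbalanced fermions [9,10] or resonant multi-body forces [11,12].

Quantum simulators offer a further control parameter, the dispersion [13,14]. With $1/r^\alpha$ exchange, a magnon has energy $u|k|^z$, where $z=\alpha-1$. Sun, Feng, and Zhang [15] showed by effective field theory that the two-magnon resonance is scale invariant for $3/2<\alpha<2$. They found numerically that three magnons form a tower for $1.52<\alpha<1.88$. Later work treated interaction tails [16], impurities [17], new scaling laws at a point interaction [18], and dynamics [19]. The window has remained unchanged, and Ref. [16] leaves four or more magnons as an open problem.

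In this letter, we show that the tower survives outside this window by moving to a sector with more magnons (TABLE I). The closest precedent we know is a Born–Oppenheimer study of two heavy impurities in noninteger dimension, where adding light bosons extends the range of geometric scaling [20]. Here all particles are identical, and the results are proved for the microscopic model.

| $D$ | Three magnons [15] | $N$ magnons (this work) |
|---|---|---|
| 1 | $1.52<\alpha<1.88$ | $3/2<\alpha<2$ |
| 2 | $3.03<\alpha<3.76$ | $3<\alpha<4$ |
| 3 | $\alpha>4.56$ | $9/2<\alpha<5$ |

TABLE I. Exponents with an infinite tower in dimension $D$. For $D=3$, the range $\alpha\ge5$ is already covered by Ref. [15].

*Two-magnon Physics.–* We consider
$$H=-\sum_{n<m}\frac{J}{|m-n|^\alpha}(\sigma^x_n\sigma^x_m+\sigma^y_n\sigma^y_m)-J_z\sum_n\sigma^z_n\sigma^z_{n+1}+W.\tag{1}$$
Magnons are down spins. The last term acts on triples $\tau$ of magnons through their diameter $\rho_\tau$:
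$$W=\sum_\tau w(\rho_\tau),\qquad w(r)=\begin{cases}\infty,&r\le R,\\ A/r^\alpha,&r>R,\end{cases}\tag{2}$$
with $A\ge0$. The choice $R=1$, $A=0$ is the model of Ref. [15]. The term $W$ leaves the two-magnon sector untouched and only serves to remove non-universal clusters. Three-body hard cores are a familiar regulator [21].

Set $2J=1$, $U=4J_z$ and $j(y)=|y|^{-\alpha}$, and measure each magnon's energy from the bottom of its band. Then
$$H=T-U\sum_{i<k}\mathbb 1_{|x_{ik}|=1}+W,\qquad (T\psi)(x)=\sum_{i,\,y\ne0}j(y)[\psi(x)-\psi(x')].\tag{3}$$
Here $x_{ik}=x_i-x_k$, a prime denotes the configuration with magnon $i$ moved by $y$, and $\psi$ vanishes when two magnons coincide. We write $\rho$ for the diameter of a configuration, $d=\min_\tau\rho_\tau$, $q[\psi]=\langle\psi|H|\psi\rangle$, and $\langle g\rangle=\sum g|\psi|^2$.

We work with symmetric states of zero total momentum. This loses nothing in lower bounds. Indeed, replace $|\psi(x)|^2$ by its sum over translates and permutations of $x$. Up to normalization, this preserves $\langle g\rangle$ for invariant $g$, and by Cauchy–Schwarz it does not raise $q$.

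Expanding the square gives the ground-state representation [22]: for real $\Psi$ and finitely supported $\Theta$,
$$q[\Theta\Psi]=\sum|\Theta|^2\,\Psi H\Psi+\tfrac12\sum j\,\Psi\Psi'\,|\Theta-\Theta'|^2.\tag{4}$$

Let $\hat\epsilon$ be the one-magnon kinetic operator and $G=\hat\epsilon^{-1}\delta_0$ its Green's function, which is finite for $z<1$. Define
$$f(x)=\sum_{|e|=1}\Big[G(x-e)-\frac{G(x)G(e)}{G(0)}\Big].\tag{5}$$
Each term is the Green's function of the random walk killed at the origin. Hence $f(0)=0$, while $f>0$ and $\hat\epsilon f=\mathbb 1_{|x|=1}$ elsewhere.

It follows that $f(x_{12})$ is a zero-energy solution at $U_*=2/f(e)$, and Eq. (4) shows that no dimer exists there. This is the resonant coupling of Ref. [15], and we set $U=U_*$ from now on.

*Efimov Effect.–* Our first result has no restriction on $\alpha$ within the resonant range.

**Result 1.** *For every $\alpha\in(3/2,2)$ there are $N\ge3$ and finite $R,A$ with the following properties. In every sector with fewer than $N$ magnons, $H\ge0$. In the $N$-magnon sector at zero total momentum, $H$ has infinitely many negative eigenvalues, which accumulate only at zero.*

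The proof uses two estimates from the supplementary material. First, if $H\ge c\,d^{-z}$ with $c\ge0$ in all sectors $3\le M<N$, then for $N$ magnons
$$H\ge c\,d^{-z}-C\rho^{-z}.\tag{6}$$
Second, for large $N$ and any $R,A$, there are trial states of size $L\to\infty$ with
$$q[\psi]\le L^{-z}\big[C'N-c'N^{2z}+o(1)\big],\tag{7}$$
where $C',c'>0$ depend only on $\alpha$. Pair attraction therefore beats kinetic energy whenever $z>1/2$. We fix $N_0(\alpha)$ for which the bracket is negative.

Call a sector *curable* if some choice of $(R,A)$ makes $H\ge0$ in it. Increasing $R$ or $A$ preserves this inequality. Let $N\le N_0$ be the first incurable sector, and choose $(R,A)$ to cure all smaller ones. Since $\rho^{-z}$ is a compact operator at fixed total momentum, Eq. (6) with $c=0$ makes the negative spectrum discrete.

It remains to enlarge any finite-dimensional space $\mathcal V$ of finitely supported states on which $q<0$. The argument is modeled on the relation between finite index and stability at infinity [23]. Take $R'>R$ much larger than every diameter occurring in $\mathcal V$. Since $(R',A+1)$ does not cure the sector, some finitely supported $\psi$ has $d>R'$ on its support and $q[\psi]<-\langle\rho^{-\alpha}\rangle$. Let $v\in\mathcal V$.

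- If $N\ge4$, one hop from the support of $v$ leaves at least three magnons within distance $R'$. Thus $\langle v|H|\psi\rangle=0$.
- If $N=3$, a hop connecting the two supports has length at least $\rho/2>R'/2$. Cauchy–Schwarz gives $|\langle v|H|\psi\rangle|\le C_{\mathcal V}R'^{-z/2}\|v\|\langle\rho^{-\alpha}\rangle^{1/2}$.

For large $R'$, the form is therefore negative on the span of $\mathcal V$ and $\psi$. The min–max principle proves Result 1.

To find the scaling of the tower, we factor out the pair resonances with the Jastrow function [24] $F=\prod_{i<k}f(x_{ik})$. Put $\psi=F\varphi$ and $r_{ik}=f(x_{ik}+y)/f(x_{ik})$, and take $A=0$. Expand $F'/F=\prod_kr_{ik}$ in powers of $r_{ik}-1$. The linear terms cancel the attraction $U$ exactly, so Eq. (4) becomes
$$q[\psi]=\mathcal D+\langle V\rangle,\qquad \mathcal D=\tfrac12\sum jFF'|\varphi-\varphi'|^2,\qquad V=-\sum_{i,y}j\sum_{|S|\ge2}\prod_{k\in S}(r_{ik}-1),\tag{8}$$
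where $S$ runs over sets of magnons other than $i$.

Replacing sums by integrals and $f$ by $|x|^{z-1}$ defines a scale-invariant form $Q$ with no parameter except $z$. Its domain consists of finite-energy symmetric functions that, modulo translations, have compact support in $\Omega=\{d>0\}$. For $M$ magnons, define
$$\lambda_M=\inf_\psi\frac{Q[\psi]}{\langle\rho^{-z}\rangle},\qquad N_*=\min\{M\ge3:\lambda_M\le0\}.\tag{9}$$
We call $\alpha$ *marginal* if $\lambda_{N_*}=0$.

**Result 2.** *For every $\alpha\in(3/2,2)$, $N_*\le N\le N_0$, where $N$ is the first incurable sector. Suppose $\alpha$ is not marginal, $A=0$, and $R$ is large enough. Then fewer than $N_*$ magnons do not bind, and the $N_*$-magnon binding energies $E_1\ge E_2\ge\dots$ satisfy*
$$\lim_{n\to\infty}\frac{\ln E_n}{n}=-\frac z\nu,\tag{10}$$
*where $0<\nu<\infty$ depends only on $\alpha$. If $N_*=3$, any $R\ge1$ is allowed. At a marginal $\alpha$, the same conclusions hold after adding $\delta\sum_\tau\rho_\tau^{-z}$ to $H$ and $Q$, for every sufficiently small $\delta>0$.*

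Equation (S8) below expresses $\nu$ through the Mellin transform of $Q$. For a single channel with log-frequency $s_0$, it gives $\nu=s_0/\pi$, and Eq. (10) has the familiar exponent $-\pi z/s_0$.

For three magnons, $Q$ describes the zero-range problem treated with the Skorniakov–Ter-Martirosian equation in Ref. [15]. This standard identification is used only for comparison. With the numerics of that work, it gives $N_*=3$ inside the known window and $N_*\ge4$ outside its closure. Near the upper end we prove more.

**Result 3.** *$N_*(\alpha)\to\infty$ as $\alpha\to2^-$.*

The towers in Result 1 therefore involve arbitrarily many magnons.

*Higher Dimensions.–* On $\mathbb Z^D$, we have $z=\alpha-D$. Equations (3)–(5) are unchanged, and we prove Eqs. (6) and (7) whenever $D/2<z<\min\{D,2\}$, with $N^{2z}$ replaced by $N^{2z/D}$. The enlargement of $\mathcal V$ is also unchanged. Result 1 thus holds for all ranges in the last column of TABLE I. Results 2 and 3 are proved only for $D=1$.

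*Discussions.–* We have shown that an infinite tower occurs at every exponent for which the pair resonance is nontrivial and scale invariant. Only the two-magnon coupling must be tuned, since $W$ merely has to be strong enough.

Several questions remain. First, for $N\ge4$ we use $W$ to exclude smaller clusters. Equation (7) shows that the bare chain also has negative spectrum for every $\alpha$, but we do not know whether its first bound cluster belongs to the tower. Second, we have not evaluated $N_*$ or $\nu$ outside the three-magnon window. We expect the marginal exponents to be the isolated points where $N_*$ changes, but have not proved this. Finally, Eq. (10) fixes the geometric rate without establishing convergence of each ratio $E_n/E_{n+1}$.

# Supplementary material

We present (1) the lattice estimates behind Result 1, (2) the scale-invariant limit, (3) the counting of bound states, and (4) the limit $\alpha\to2$.

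## ESTIMATES FOR THE MICROSCOPIC HAMILTONIAN

In this section $D$ is arbitrary and $D/2<z<\min\{D,2\}$.

**Proof of Eq. (6).** If $\sum_a\chi_a^2=1$, expanding $T$ gives the nonlocal localization formula [25], and hence
$$\Big|\sum_aq[\chi_a\psi]-q[\psi]\Big|\le\tfrac12\sum j\,|\psi|^2\sum_a(\chi_a-\chi_a')^2.\tag{S1}$$
Every configuration splits into two groups at mutual distance at least $\rho/N$. Choose one $\chi_a$ for each splitting, supported where this distance exceeds $\rho/2N$, with $|\chi_a-\chi_a'|\le C\min\{1,|y|/\rho\}$. The error in Eq. (S1) is then at most $C\langle\rho^{-z}\rangle$.

On the support of $\chi_a$, the attraction between the groups vanishes unless $\rho\le2N$, and their mutual repulsion can be dropped. Triples that meet both groups have $\rho_\tau\ge\rho/2N$. Applying the hypothesis to each group proves Eq. (6). The constant does not grow when $R$ increases.

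**Proof of Eq. (7).** For $0<z<2$, the $n$-step probability of the walk with kernel $j$ is at most $C\min\{n^{-D/z},n|x|^{-D-z}\}$ [26]. Summing over $n$ gives $f(x)\le C|x|^{z-D}$. In this proof, $C$ and $c$ are independent of $N,R,A$, while error terms as $L\to\infty$ may depend on them. We first take $A=0$.

Let $X$ be a product of $N$ identical, smooth, nonnegative, normalized bumps of width $L$. Set $\ell=(\eta/N^2)^{1/D}L$ with $\eta$ small. Let $\zeta$ be a Lipschitz cutoff equal to one for $|x|\le\ell/2$ and zero for $|x|\ge\ell$. Define
$$\Phi_0=X\,\mathbb 1_{\rm allowed},\qquad\Phi_{12}=g(x_{12})\,\theta X,\qquad g=f\zeta,\qquad\theta=\min_{\{k,l\}\ne\{1,2\}}[1-\zeta(x_{kl}/2)].$$
The other $\Phi_{ik}$ follow by permutation. They are allowed states for $\ell>R$. They are nonnegative and have disjoint supports, so their mutual matrix elements are nonpositive. Three estimates remain.

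(i) Since $T$ is bounded and $\|X-\Phi_0\|^2=O(L^{-D})$, we have $q[\Phi_0]\le CNL^{-z}+o(L^{-z})$.

(ii) Put $Y=\theta X$. Equation (4) with $\Psi=f(x_{12})$ gives
$$q[\Phi_{12}]\le\sum jff'(\zeta-\zeta')^2(Y^2+Y'^2)+\sum jg^2(Y-Y')^2.$$
The marginal density of $x_{12}$ is at most $CL^{-D}$. Separating $|x_{12}'|<\ell/4$ from the rest shows that $\sum_yjf'(\zeta-\zeta')^2\le C\ell^{-D}$. Since $\sum_{|x|<\ell}f\le C\ell^z$, the first sum is at most $CL^{-D}\ell^{z-D}$.

In the second sum, use $(Y-Y')^2\le2(X-X')^2+2X^2(\theta-\theta')^2$ and $\sum g^2\le C\ell^{2z-D}$. This gives the bound
$$CL^{-D}\ell^{2z-D}\big[NL^{-z}+N^2L^{-D}\ell^{D-z}\big].$$
The bracket is at most $2\ell^{-z}$. Thus $q[\Phi_{12}]\le CL^{-D}\ell^{z-D}$.

(iii) The cross term is
$$\langle\Phi_0|H|\Phi_{12}\rangle=\langle TX|\Phi_{12}\rangle+\sum j\,\Phi_{12}(X-\Phi_0)'-U\sum_{|x_{12}|=1}X\Phi_{12}.$$
The first term is bounded by $CL^{-D}N(\ell/L)^z\le CL^{-D}N^{1-2z/D}$.

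The second term counts hops into forbidden configurations. Unless magnon 1 or 2 lands on the other, such a hop is longer than $\ell-R$ and ends on one of boundedly many sites. These long hops contribute $O(\ell^{z-\alpha}L^{-D})=o(L^{-D})$.

By dominated convergence, the remaining hops and the third term sum to
$$L^{-D}I\Big[2\sum_yj(y)f(y)-U\sum_{|e|=1}f(e)\Big]+o(L^{-D}),\qquad I=\lim L^D\sum_{x_1=x_2}\theta X^2\ge c(1-C\eta).$$
Since $\sum_yj(y)f(y)=-(\hat\epsilon f)(0)$, Eq. (5) shows that the bracket equals $-4D[1-G(e)/G(0)]<0$. For small fixed $\eta$ and large $N$, the cross term is therefore at most $-cL^{-D}$.

Now take $\psi=\Phi_0+b\sum_{i<k}\Phi_{ik}$, with $b$ a small constant times $\ell^{D-z}$. Then
$$q[\psi]\le CNL^{-z}-cN^2\ell^{D-z}L^{-D}+o(L^{-z})=L^{-z}\big[CN-c'N^{2z/D}+o(1)\big].$$
Finally, $\rho_\tau$ exceeds $\ell$ on each $\Phi_{ik}$, and is at least any one pair distance in $\tau$ on $\Phi_0$. Consequently
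$$\langle\rho_\tau^{-\alpha}\rangle=o(L^{-z}),\qquad\langle\rho_\tau^{-z}\rangle\le C_NL^{-z},\tag{S2}$$
with $C_N$ independent of $R$. The first estimate restores any $A$.

## THE SCALE-INVARIANT LIMIT

From now on $D=1$ and $A=0$, and constants may depend on the magnon number.

The dispersion is $u|k|^z+k^2h(k)$ with $h$ analytic near zero, and it is smooth and positive elsewhere. Fourier transformation gives $G(x)=c|x|^{z-1}+O(|x|^{2z-3})$. We may therefore normalize $f$ so that
$$f(x)=|x|^{z-1}[1+O(1/|x|)].\tag{S3}$$
We view a lattice state at scale $L$ as a step function of $x/L$ with the same norm. Its rescaled energy is $Q_L=L^zq$.

**The potential.** On a compact subset of $\Omega$, both $V$ and its rescaled lattice version are uniformly bounded. Indeed, at most one magnon lies within $d/2$ of $x_i$. For $|y|<d/4$, all other factors $r_{ik}-1$ are $O(|y|/d)$, and each term of $V$ contains at least one of them. The possible near factor obeys
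$$\int_{|y|<d/4}|y|^{-z}(1+r_{ik})\,dy\le Cd^{1-z}.$$
For $|y|\ge d/4$, the singularities $|x_{ik}+y|^{z-1}$ merge at most in pairs, and are integrable because $z>1/2$. Convergence of Riemann sums then gives convergence of the rescaled lattice potential to $V$ almost everywhere.

**Weight near a pair collision.** Vary $x_i$ alone, and let $d_0$ be the value of $d$ at $x_{ik}=0$. On the segment $|x_{ik}|<r_0=d_0/4$, $F$ is comparable to a constant times $f(x_{ik})$, and we absorb this constant into $\varphi$. Let $a_m$ be the root-mean-square of $\varphi$ over $2^m\le|x_{ik}|<2^{m+1}$.

Between adjacent intervals, $jff'\ge c\,2^{m(z-3)}$. Hence $a_m\le a_{m+1}+C2^{m(1-z)/2}\mathcal D_{\rm seg}^{1/2}$, where $\mathcal D_{\rm seg}$ is the part of $\mathcal D$ within the segment. Iterating up to $r_0$ gives
$$\sum_{|x_{ik}|\sim2^m}|\psi|^2\le C\Big(\frac{2^m}{r_0}\Big)^{2z-1}\Big(1+\ln^2\frac{r_0}{2^m}\Big)\big(\|\psi\|^2_{\rm seg}+r_0^z\mathcal D_{\rm seg}\big).\tag{S4}$$
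This also holds in the continuum, and $C$ stays bounded as $z\to1$.

The next lemma is a form of Mosco convergence [27], with compactness.

**Lemma 1.** *(a) Consider lattice states with $L\to\infty$, bounded norm, bounded $Q_L$, and rescaled supports in a fixed compact subset of $\Omega$. A subsequence converges in $L^2$ to some $\psi$ with $Q[\psi]\le\liminf Q_L$.*

*(b) Every $\psi$ in the domain of $Q$ is the $L^2$ limit of lattice states with $Q_L\to Q[\psi]$. They depend linearly on $\psi$ and are supported within $O(1/L)$ of its support.*

*Proof.* (a) Since $V$ is bounded, so is the rescaled $\mathcal D$. By Eq. (S4), the weight near pair collisions is uniformly small. Now multiply by a smooth cutoff that vanishes near those collisions. By Eqs. (S1) and (8) the energy stays bounded, and it is now purely kinetic. The dispersion is at least $c|k|^z$, so the Kolmogorov–Riesz criterion gives compactness. Along a subsequence converging almost everywhere, Fatou's lemma applies to $\mathcal D$, while $\langle V\rangle$ converges.

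(b) Regard $\varphi=\psi/F$ as a translation-invariant function on $\mathbb R^N$. Average it over cubes of side $1/L$, and multiply by the lattice Jastrow factor. By Jensen's inequality, each squared lattice difference is at most the mean of $|\varphi-\varphi'|^2$ over the corresponding continuum hops.

By Eq. (S3), the lattice weight $jFF'$ is everywhere at most a constant times the continuum weight, and their ratio tends to one almost everywhere. Dominated convergence bounds the upper limit of the lattice $\mathcal D$ by its continuum value. The same argument bounds the norm, which upgrades convergence in measure to $L^2$ convergence. Part (a) gives the reverse inequality for the energy. ∎

Write $t=\ln\rho$, and let $\Delta$ be the distance from the landing site of a hop to the nearest other magnon. Both $d$ and $\rho$ change by at most $|y|$. Moreover, $d'\ge\min\{d,\Delta\}$ and $\rho'\ge\Delta$. Splitting the sums at $|y|=d/2$ and $|y|=\rho/2$, respectively, and using $1/2<z<1$, we obtain
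$$\sum_{i,y}j\ln^2\frac{d'}d\le Cd^{-z},\qquad\sum_{i,y}j\,|t'-t|\,e^{|t'-t|/2}\le C\rho^{-z}.\tag{S5}$$
The sums run over allowed configurations, and the continuum versions hold as well. In particular, a partition of unity in $t$ with slope $O(1/b)$ costs $O(b^{-2})\langle\rho^{-z}\rangle$ in Eq. (S1).

**Lemma 2.** *Suppose Eq. (6) holds with $c>0$, and $q[\psi]\le C_1\langle\rho^{-z}\rangle$. There is a cutoff $\chi$, independent of $\psi$ and supported in $d\ge e^{-2b}\rho$, with the following property. For large $b$, replacing $\psi$ by $\chi\psi$ changes $\langle\rho^{-z}\rangle$, and raises $q$, by at most $O(b^{-2})\langle\rho^{-z}\rangle$.*

*Proof.* Equation (6) gives $\langle d^{-z}\rangle\le C\langle\rho^{-z}\rangle$. Choose $\chi^2+\tilde\chi^2=1$, with the transition in $b<\ln(\rho/d)<2b$. By Eq. (S5), the localization error is $O(b^{-2})\langle d^{-z}\rangle$. On the support of $\tilde\chi$ we have $\rho^{-z}\le e^{-zb}d^{-z}$. Thus $\tilde\chi\psi$ has small weighted norm and, by Eq. (6), nonnegative energy. ∎

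**Stability below $N_*$.** We show by induction that, for $3\le M<N_*$ and large $R$,
$$H\ge c\,d^{-z},\qquad c>0.\tag{S6}$$
The smaller sectors give Eq. (6) with $c>0$ for $M$ magnons. For $M=3$ this is automatic, since $d=\rho$. By Lemma 1(b), the same bound holds for $Q$, so $\lambda_M$ is finite.

Suppose $H\ge\frac12\lambda_M\rho^{-z}$ fails for arbitrarily large $R$. Localize in $t$ with a large fixed $b$, select the piece with the lowest quotient, and apply Lemma 2. We obtain states at scales $L\to\infty$, supported in a fixed compact set, with $q\le\frac34\lambda_M\langle\rho^{-z}\rangle$. Lemma 1(a) then contradicts Eq. (9).

Hence $H\ge\frac12\lambda_M\rho^{-z}$ for large $R$. A convex combination with Eq. (6) proves Eq. (S6). All sectors below $N_*$ are therefore curable, so $N_*\le N\le N_0$.

## COUNTING THE BOUND STATES

Consider $N_*$ magnons with $\lambda_{N_*}<0$. By Eq. (S6), Eq. (6) holds with $c>0$, on the lattice and for $Q$. For $N_*=3$ this needs no condition on $R$.

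**Mellin decomposition.** Write $x=e^t\omega$ with $\rho(\omega)=1$, and put $v=\rho^{(N_*-1-z)/2}\psi$. Then $\langle\rho^{-z}\rangle=\|v\|^2$ in $L^2(dt\,d\omega)$, and $Q$ is invariant under shifts of $t$.

The form is bounded below. It is also lower semicontinuous on its domain: slow cutoffs in $t$ and Lemma 2 reduce a convergent sequence to a compact set, where Fatou's lemma applies. Thus $Q$ is closable and defines a self-adjoint operator $\mathcal A$. Fourier transformation in $t$ decomposes it into operators $\mathcal A(s)$ on $L^2(d\omega)$.

Multiplying $v$ by $e^{ist}$ changes $Q$ by the form with kernel $j(y)[1-e^{is(t'-t)}]$. By Eq. (S5) and the Schur test,
$$\mathcal A(s)=\mathcal A(0)+B(s),\tag{S7}$$
where $B(s)$ is bounded, analytic for $|\mathrm{Im}\,s|<1/2$, and uniformly Lipschitz for real $s$.

Functions of bounded norm and energy in a fixed window of $t$ form a precompact set. This follows by approximating them with Lemma 1(b), then applying Lemmas 2 and 1(a).

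Apply this to $\chi(t)e^{is_mt}Y_m(\omega)$, where $\chi$ is a smooth bump and the $Y_m$ are normalized with bounded $\mathcal A(s_m)$-energy. Precompactness forces $s_m$ to be bounded and a subsequence of $Y_m$ to converge. Hence $\mathcal A(s)$ has compact resolvent, and its lowest eigenvalue tends to infinity with $|s|$.

The eigenvalues of such a self-adjoint analytic family form analytic branches [28]. None is constant, and only finitely many reach below any given level. Therefore
$$\nu(\varepsilon)=\int\frac{ds}{2\pi}\,\#\{\text{eigenvalues of }\mathcal A(s)\text{ below }\varepsilon\},\qquad\nu\equiv\nu(0),\tag{S8}$$
is finite and continuous in $\varepsilon$. Since $\inf\operatorname{spec}\mathcal A=\lambda_{N_*}<0$, we have $\nu>0$.

**Finite windows.** Let $n_\varepsilon(p)$ be the largest dimension of a space of functions, compactly supported in $\Omega\cap\{0<t<p\}$, on which $Q<\varepsilon\|v\|^2$.

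With period $p$ in $t$, the spectrum is that of $\mathcal A(s)$ at $s\in2\pi\mathbb Z/p$. It has $p\nu(\varepsilon)+O(1)$ levels below $\varepsilon$. By Eq. (S5), periodizing a function from a window of length $p-b$ changes $Q$ by $O(e^{-b/2})\|v\|^2$.

Conversely, take $\chi$ supported in a window of length $p+b$, with $\sum_m\chi(t+mp)^2=1$. Multiplying a periodic function by $\chi$ preserves its norm and changes $Q$ by $O(b^{-2})\|v\|^2$. The result can be approximated by compactly supported functions. Continuity of $\nu$ now gives
$$\lim_{p\to\infty}n_\varepsilon(p)/p=\nu(\varepsilon).\tag{S9}$$

**The lattice count.** Let $\mathcal N(E)$ be the number of eigenvalues below $-E$, and fix $\varepsilon>0$.

For a lower bound, take a space of dimension $n_{-3\varepsilon}(p)$. By Lemma 1(b), it can be transplanted to every scale $L_0e^{m(p+b)}$ with $q\le-2\varepsilon\langle\rho^{-z}\rangle$, provided $L_0$ is large. For large $b$, Eq. (S5) bounds all cross terms by $\varepsilon\langle\rho^{-z}\rangle$. The windows with $\rho^z<\varepsilon/E$ therefore span a space on which $H<-E$. This gives
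$$\liminf_{E\to0}\frac{\mathcal N(E)}{\ln(1/E)}\ge\frac{n_{-3\varepsilon}(p)}{z(p+b)}.$$

For an upper bound, localize into windows of length $p+b$ and spacing $p$, with error at most $\varepsilon\langle\rho^{-z}\rangle$. Then $\mathcal N(E)$ is at most the total number of negative directions of $H+E-\varepsilon\rho^{-z}$ in these windows. By Eq. (6), windows with $\rho^z>C/E$ have none.

Every sufficiently distant window has at most $n_{3\varepsilon}(p+b+1)$ such directions. Otherwise, apply Lemma 2 to a larger subspace and Lemma 1(a) to an orthonormal basis of it. The limit would be a continuum space exceeding this maximal dimension. The finitely many remaining windows have finite dimension. Thus
$$\limsup_{E\to0}\frac{\mathcal N(E)}{\ln(1/E)}\le\frac{n_{3\varepsilon}(p+b+1)}{zp}.$$
Letting $p\to\infty$ and then $\varepsilon\to0$ yields $\mathcal N(E)\sim(\nu/z)\ln(1/E)$. This is equivalent to Eq. (10).

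**Marginal exponents.** The term $\delta\sum_\tau\rho_\tau^{-z}$ is nonnegative, scale invariant, and bounded on compact subsets of $\Omega$. The preceding arguments therefore apply unchanged. By Eq. (S2), the $N_0$-magnon trial energy stays negative for small $\delta$ and every $R$, so $N_*\le N_0$ still holds. Each finite $\lambda_M$ increases strictly with $\delta$. Only finitely many small values of $\delta$ can then be marginal, which completes Result 2.

## THE LIMIT $\alpha\to2$

Fix $M$. We prove that $\lambda_M>0$ for $z$ close to one, with constants uniform in $z$. Let $r$ be the smallest pair distance, and define
$$\Lambda=1+\ln^2(d/r),\qquad I_0=\langle d^{-z}\rangle,\qquad I_1=\langle\Lambda d^{-z}\rangle.$$
On each segment in Eq. (S4), $d$ is comparable to $d_0$. Outside these segments, $\Lambda$ is bounded. Summing Eq. (S4) with the weight $d_0^{-z}[1+\ln^2(r_0/2^m)]$ gives
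$$I_1\le C(\mathcal D+I_0).\tag{S10}$$

Let $\sigma_\tau^2$ be the sum of the three squared distances in a triple. Set $\mu=\prod_\tau\sigma_\tau^{-\kappa}$ with small $\kappa>0$, and $\gamma=\ln(\mu'/\mu)$. The elementary inequality $|\varphi-\varphi'|^2\ge(\mu-\mu')(|\varphi|^2/\mu-|\varphi'|^2/\mu')$ gives $\mathcal D\ge\langle P\rangle$, where
$$P=-\sum_i\int dy\,j\,\big[\gamma+(e^\gamma-1-\gamma)+(F'/F-1)(e^\gamma-1)\big].\tag{S11}$$

The first term equals $\kappa\sum_\tau T(-\ln\sigma_\tau)$. At $z=1$, we have $\hat\epsilon=\pi|{-i\partial_x}|$, and harmonic extension gives $|{-i\partial_x}|\ln(x^2+a^2)=-2a/(x^2+a^2)$ for $a>0$. As a function of $x_1$,
$$\sigma^2=2\big[(x_1-\tfrac12(x_2+x_3))^2+\tfrac34x_{23}^2\big].$$
Adding the contributions of the three magnons, we find
$$T(-\ln\sigma)=\sqrt3\,\pi\,\frac{|x_{12}|+|x_{23}|+|x_{31}|}{\sigma^2}>0.$$
The principal-value integral is jointly continuous in $z$ and in the shape of the triple. The first term of $P$ is therefore at least $c\kappa d^{-z}$ for $z$ near one.

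The remaining terms of $P$, and all terms of $V$, contain at least two small factors. Use $|e^a-1|\le|a|\max\{1,e^a\}$ and $|e^a-1-a|\le a^2\max\{1,e^a\}$ to extract two logarithms of distance ratios. Each carries a coefficient $\kappa$ or $1-z$.

When these coefficients are small, all leftover factors together are at most $C(1+|y|/\Delta)^{1/4}$. This expression has bounded mean on every dyadic interval $|y|\sim Y$, even after multiplication by $[1+\ln(1+|y|/\Delta)]^2$.

Put $h(s)=s$ for $s\le1$ and $h(s)=1+\ln s$ otherwise. On such an interval, a logarithm contributes $h(Y/d)$. The only exception is that of the one possible near neighbor, which contributes at most $h(Y/r)$. Summing over dyadic $Y$ gives
$$\sum_YY^{-z}h(Y/d)^2\le Cd^{-z},\qquad\sum_YY^{-z}h(Y/d)\,h(Y/r)\le C\Lambda d^{-z}.$$
Consequently
$$P\ge\big[c\kappa-C\kappa^2-C\kappa(1-z)\Lambda\big]d^{-z},\qquad|V|\le C(1-z)^2\Lambda d^{-z}.$$

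Fix $\kappa$ small. Then $\mathcal D\ge\frac12c\kappa I_0-C(1-z)I_1$. Together with Eq. (S10), this gives $I_0\le I_1\le C\mathcal D$ for $z$ close to one. Finally,
$$Q\ge\mathcal D-C(1-z)^2I_1\ge\tfrac12\mathcal D\ge c\,\langle\rho^{-z}\rangle.$$
Thus $\lambda_M>0$ for each fixed $M$ once $\alpha$ is close enough to $2$, which proves Result 3.
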